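# How Many Measurements of a Noisy Network Does Causal Inference Need?

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments on networks are usually analyzed with a network that was measured with error. We determine how the minimax risk for average causal effects depends on the number $L$ of measurements when the error rates are unknown. Outcomes may depend in any bounded way on the treatments of neighbors, and false edges are arbitrary apart from a sparsity condition. Consider $n$ individuals with degrees of order $d$, treated independently with probability of order $1/d$. If true edges are missed through a common, possibly dependent, mechanism, the risk is of constant order for $L=1$ and has the noise-free order $d/n$ for every $L\ge2$. This holds although two measurements do not identify the error rates. If every edge has its own unknown detection probability, at least $r\ge1/4$, the risk has order $d/n+\{(1-\sqrt r)/(1+\sqrt r)\}^{2L}$, uniformly in $L$. Closed-form estimators attain both rates. We also show that no experimental design makes the total effect estimable from one measurement, and that two replicates give root-$n$ estimation for general exposure mappings on networks of bounded degree.

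## 1 Introduction

Randomized experiments are now routinely run on populations whose members influence one another. Their analysis relies on a network that records who can affect whom. That network typically comes from surveys or proxies, so it omits some true edges and contains some false ones, at rates the analyst does not know.

Li, Sussman and Kolaczyk (2021) showed that this noise biases the standard estimators of average causal effects. They removed the bias asymptotically using three replicates of the network, for a four-level exposure model and independent errors with constant rates. They left open what to do without these replicates, under richer forms of exposure, and under dependent errors. Behind these problems lies a question that each study must settle in advance. How many times must the network be measured, and what accuracy does a given number of measurements permit? We answer it with matching upper and lower bounds.

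### 1.1 Problem setup

Let $G$ be a fixed, unknown, simple undirected graph on $V=\{1,\dots,n\}$. Vertex $i$ has neighbor set $N_i$ and degree $d_i$. Its potential outcomes are given by a fixed function $y_i:\{0,1\}^n\to[-1,1]$ that depends only on the treatments of $i$ and of $N_i$. Nothing else is assumed about $y_i$.

Before the experiment, the network is measured $L$ times. Measurement $l$ gives a reported neighbor set $R_i^l\subseteq V\setminus\{i\}$ for each $i$. We write $R$ for the collection of all reports. Treatments $Z_1,\dots,Z_n$ are then drawn independently of each other and of $R$, with $\mathbb P(Z_j=1)=p\in(0,1/2]$. We observe $R$, $Z$ and $Y_i=y_i(Z)$.

In the model of Balachandran, Kolaczyk and Viles (2017), a non-edge $\{i,j\}$ is reported with probability $\alpha_{ij}$ and a true edge is missed with probability $\beta_{ij}$. We call it the *standard noise model* when all errors are independent and $\alpha_{ij}=\alpha$, $\beta_{ij}=\beta$. Our main results allow much more general noise.

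For $z\in\{0,1\}$ and $q\in[0,1]$, our target is

$$
\mu(z,q)=\frac1n\sum_{i=1}^n\mathbb E_q\,y_i(z,Z_{-i}),
$$

where $i$ receives treatment $z$ and, under $\mathbb E_q$, all others are treated independently with probability $q$. Direct, spillover and total effects are differences of these quantities. In the four-level model of Aronow and Samii (2017), $\mu(0,0)$ and $\mu(1,0)$ are the mean outcomes $\bar y(c_{00})$ and $\bar y(c_{10})$. If no vertex is isolated, $\mu(0,1)$ and $\mu(1,1)$ are $\bar y(c_{01})$ and $\bar y(c_{11})$.

Throughout, we fix $z$ and $q$ and write

$$
\pi=\mathbb P(Z_i=z),\qquad I_i=\frac{1\{Z_i=z\}}{\pi},\qquad \xi_j=\frac{(q-p)(Z_j-p)}{p(1-p)},\qquad \xi_S=\prod_{j\in S}\xi_j .
$$

The $\xi_j$ have mean zero and variance $v=(q-p)^2/\{p(1-p)\}$, and are bounded by $h=|q-p|/p$. Since $1+\xi_j$ is the likelihood ratio of Bernoulli$(q)$ to Bernoulli$(p)$,

$$
\mu(z,q)=\frac1n\sum_{i=1}^n\sum_{S\subseteq N_i}\mathbb E\{y_i(z,Z_{-i})\,\xi_S\}. \tag{1.1}
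$$

### 1.2 Related literature

Chang, Kolaczyk and Yao (2022) estimate both error rates of the standard noise model from three replicates, and Li, Sussman and Kolaczyk (2021) plug these estimates into a moment correction.

Two papers work with two measurements, and both observe that the incoming and outgoing nominations of one survey can supply them. Zhang (2020) treats missing links, without false links, in a superpopulation model where outcomes depend on the degree and the number of treated neighbors. She obtains point identification for bounded degrees by matrix diagonalization. Her miss rates may depend on the true degree, so her noise model and ours are not nested. Lewbel, Qu and Tang (2025) allow both kinds of error in a linear model, and identify the error rates through a covariate that shifts link formation. These approaches first recover the error distribution. Ours succeeds even when that distribution cannot be recovered.

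Other approaches use a model for the latent network (Hardy et al., 2019; Weinstein and Nevo, 2025), or require that one of several candidate networks be correct (Weinstein and Nevo, 2023). Shankar et al. (2024) and Li, Wang and Li (2026) show that a supergraph of the true network can be used in its place. The latter also correct for edges that are subsampled with a known probability. Minimax theory for a known network is developed by Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026). We know of no earlier work that gives the minimax risk as a function of the number of measurements.

We borrow several tools. Expansions like (1.1) underlie the estimators of Cortez-Rodriguez, Eichhorn and Yu (2023). Our first estimator adapts the Lincoln–Petersen capture–recapture formula (Lincoln, 1930), and its use of the outcome as an additional measurement is in the spirit of Mahajan (2006) and Hu (2008). Link (2003) showed that heterogeneous capture probabilities destroy the identifiability of a population size. Our treatment of such heterogeneity adapts the Chebyshev and moment-matching arguments that Wu and Yang (2019) developed for support size.

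### 1.3 Our contributions and organization of the paper

Our main result, Theorem 1, gives the following orders for the minimax mean squared error. Here $r$ is a lower bound on the probability of detecting a true edge, and

$$
\kappa=\frac{1-\sqrt r}{1+\sqrt r}.
$$

| How true edges are missed | $L=1$ | $L\ge2$ |
|---|---|---|
| Common unknown mechanism, possibly dependent | $1$ | $d/n$ |
| A separate unknown rate for each edge, $r\ge1/4$ | $1$ | $d/n+\kappa^{2L}$ |

The rate $d/n$ cannot be improved even if $G$ is known. The results need no model for the network, the exposure or the false edges, and no rank or signal-strength condition.

Section 2 states the assumptions and the minimax theorem. Section 3 constructs the estimators and treats exposure mappings. Section 4 gives a numerical illustration, and Section 5 discusses what remains open. Proofs are in the appendices.

## 2 Limits imposed by network noise

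### 2.1 Network settings and assumptions

Our assumptions on the noise concern only the reporting of true edges.

**Assumption 1 (Local noise).** There are independent random elements $U_1,\dots,U_n$ such that, for each $i$, the sets $R_i^1\cap N_i,\dots,R_i^L\cap N_i$ are functions of $(U_j:j\in N_i\cup\{i\})$.

We let each ordered pair $(i,j)$ carry a fixed, observed type in $\{1,\dots,J\}$, for example whether the two share a classroom. The case $J=1$ is allowed. The *profile* of a set $S\subseteq V\setminus\{i\}$ at $i$ is the vector $k\in\{0,1,\dots\}^J$ that counts the pairs $(i,j)$, $j\in S$, of each type. We write $|k|=|S|$.

**Assumption 2 (Common miss mechanism).** There are unknown numbers $a_k^l\in[r^{|k|},1]$ such that, for every $i$, every $S\subseteq N_i$ with profile $k$, and all $l\ne l'$,

$$
\mathbb P(S\subseteq R_i^l)=a_k^l,\qquad \mathbb P(S\subseteq R_i^l\cap R_i^{l'})=a_k^la_k^{l'} .
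$$

**Remark 1.** The standard noise model satisfies Assumptions 1 and 2 when $\beta\le1-r$, with $a_k^l=(1-\beta)^{|k|}$. So does a single nomination survey with dependent errors, taking $L=2$. Let each person draw a recall probability $P_j$ independently from an unknown law with mean at least $r$, and then name each true neighbor independently with that probability. An atom at zero represents nonresponse. Let $R_i^1$ be the people named by $i$, and $R_i^2$ the people who name $i$. Then $a_k^1=\mathbb E P_1^{|k|}$ and $a_k^2=(\mathbb EP_1)^{|k|}$.

Our second setting allows the miss rates to be arbitrary. In particular, they may be related to the strength of the spillovers.

**Assumption 3 (Edge-specific miss rates).** Each measurement reports each true edge $\{i,j\}$, to both endpoints, with an unknown probability $s_{ij}=1-\beta_{ij}\in[r,1]$. These events are independent across edges and measurements.

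Assumption 3 implies Assumption 1: let $U_i$ hold the randomness of the edges $\{i,j\}$ with $j>i$.

**Assumption 4 (Design).** For a constant $\lambda\ge1$ and an integer $d\ge1$,

$$
\lambda^{-1}\le pd\le\lambda,\qquad qd\le\lambda,\qquad |q-p|\,d\ge\lambda^{-1}.
$$

This includes the regime $p\asymp1/d$ of Li, Sussman and Kolaczyk with $q=0$. It also includes fixed $d$ and $p$ with any fixed $q\ne p$. It implies $h\le\lambda^2$, $vd\le2\lambda^3$ and $1/\pi\le\lambda d$.

Let $\bar G$ be the undirected graph containing all true edges and all reported pairs, and let $\bar N_i$ be its neighbor sets. Define $D_i=1+\max\{|\bar N_j|:j\in\bar N_i\cup\{i\}\}$.

**Assumption 5 (Sparsity).** With $t=1+8\lambda^3/r^4$ and a constant $K$, we have $n^{-1}\sum_i\mathbb E\exp(tD_i/d)\le K$.

**Remark 2.** This is the only restriction on false edges. They may be dependent, may recur in every measurement, and may be chosen with knowledge of $G$ and the $y_i$. By Lemma 1, Assumption 5 holds with $K=K_0:=\exp(t+6e^t)$ if $G$ has maximum degree $d$ and non-edges enter $\bar G$ independently with probabilities at most $2d/n$.

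### 2.2 Minimax risks

A *configuration* consists of $G$, the $y_i$ and the law of $R$. Let $\mathcal R_L^{\rm com}$ be the infimum over estimators of the largest mean squared error for $\mu(z,q)$, over configurations satisfying Assumptions 1, 2 and 5. Define $\mathcal R_L^{\rm edge}$ in the same way with Assumptions 3 and 5.

**Theorem 1.** Fix $r\in(0,1)$, $\lambda$ and $J$, and let $K\ge K_1(r,\lambda)$ be sufficiently large. Suppose that Assumption 4 holds and $d\le n/(96\lambda^3)$.

(i) We have $\mathcal R_1^{\rm com}\asymp1$, and $\mathcal R_L^{\rm com}\asymp d/n$ for all $L\ge2$.

(ii) If $r\ge1/4$, then for all $L\ge1$,

$$
\mathcal R_L^{\rm edge}\asymp\frac dn+\kappa^{2L}.
$$

The implied constants depend only on $r,\lambda,J,K$. The lower bound in (ii) holds for every $r\in(0,1)$. All lower bounds hold within the four-level model and without false edges. The lower bound $d/n$ holds even if $G$ is known.

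**Corollary 1.** In the setting of Theorem 1(ii), the noise-free rate is attainable if and only if

$$
L\ge\frac{\log(n/d)}{2\log(1/\kappa)}-O(1).
$$

**Remark 3.** Part (i) cannot be obtained by first estimating the error rates. Take constant outcomes and two replicates from the standard noise model. Compare an Erdős–Rényi graph with density $\delta$ and rates $(\alpha,\beta)=(0,1-s)$ to one with density $\delta'$ and rates $(\alpha',0)$, where

$$
\alpha'=\frac{\delta s(1-s)}{1-\delta s},\qquad 1-\delta'=\frac{1-\delta s}{1-\alpha'} .
$$

In both cases a pair is absent from a given replicate with probability $1-\delta s$, and from both with probability $1-2\delta s+\delta s^2$. The data therefore have the same law, and $\beta$ cannot be estimated.

### 2.3 A single measurement under an arbitrary design

One might hope to compensate for a single measurement by a better design, such as cluster randomization on the reported graph. For the total effect this is impossible.

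**Theorem 2.** Let $L=1$ in the standard noise model, with $\alpha=0$ and unknown $\beta\in\{0,1-r\}$. Let $Z$ be drawn from any distribution, which may depend on $R$. There are $c>0$ and $n_0$, depending only on $r$, such that for $n\ge n_0$ every estimator of $\mu(1,1)-\mu(0,0)$ has mean squared error at least $c$ at some configuration satisfying Assumption 5 with $d=1$ and $K=K_1$.

## 3 Accounting for network noise

### 3.1 Capture–recapture estimators

Let $\theta_k$ be the part of (1.1) contributed by the sets of profile $k$, so that $\mu(z,q)=\sum_k\theta_k$. For a family of sets $B=(B_1,\dots,B_n)$, define

$$
M_k(B)=\frac1n\sum_{i=1}^nI_iY_i\sum_{\substack{S\subseteq B_i\\ S\text{ has profile }k}}\xi_S .
$$

A set $S$ that contains a false neighbor $j$ contributes nothing to the mean, because $\xi_j$ is centered and $Z_j$ does not affect $Y_i$. Assumption 2 therefore gives

$$
\mathbb EM_k(R^1)=a_k^1\theta_k,\qquad \mathbb EM_k(R^2)=a_k^2\theta_k,\qquad \mathbb EM_k(R^1\cap R^2)=a_k^1a_k^2\theta_k, \tag{3.1}
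$$

where the intersection is taken vertex by vertex. These are the capture–recapture equations, with a causal effect in place of a population size.

Let $\hat a_k$ be the point of $[r^{|k|},1]$ nearest to $M_k(R^1\cap R^2)/M_k(R^1)$, and let $\hat a_k=1$ if the denominator is zero. Our estimator is

$$
\hat\mu_{\rm CR}=\sum_k\frac{M_k(R^2)}{\hat a_k}.
$$

The inner sums in $M_k$ are coefficients of a product of linear factors, so the estimator is computable in polynomial time for fixed $J$.

The ratio $\hat a_k$ is unreliable when $\theta_k$ is small. Its error, however, is multiplied by $\theta_k$, and the product is always of the order of the sampling error. This gives a uniform bound.

**Theorem 3.** Under Assumptions 1 and 2 with $L\ge2$, for every $n$, $p$, $q$ and $G$,

$$
\mathbb E\{\hat\mu_{\rm CR}-\mu(z,q)\}^2\le352\cdot2^J\Big(1+\frac{2Jh^2}{r^4}\Big)\frac1{n^2}\sum_{i=1}^n\mathbb E\Big[\Big(D_i+\frac1\pi\Big)e^{2vD_i/r^4}\Big].
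$$

The theorem does not use Assumption 4. For fixed $p$, it gives consistency for every $q$ as long as the degrees of $\bar G$ are at most a small multiple of $\log n$.

### 3.2 Chebyshev estimators

Under Assumption 3, we weight each pair by a function of the number of times it is reported. Let $T_L$ be the Chebyshev polynomial of degree $L$, and set

$$
\eta=\frac1{T_L\big(\frac{1+r}{1-r}\big)},\qquad F(s)=\eta\,T_L\Big(\frac{1+r-2s}{1-r}\Big).
$$

Then $F(0)=1$ and $|F|\le\eta$ on $[r,1]$. Define weights $\omega(0),\dots,\omega(L)$ by the identity

$$
1-F(s)=\sum_{x=0}^L\omega(x)\binom Lx s^x(1-s)^{L-x}. \tag{3.2}
$$

Note that $\omega(0)=0$. With $L_{ij}=\#\{l:j\in R_i^l\}$, our estimator is

$$
\hat\mu_{\rm Ch}=\frac1n\sum_{i=1}^nI_iY_i\prod_{j\ne i}\{1+\omega(L_{ij})\xi_j\}.
$$

By (3.2), the mean weight of a true edge is within $\eta$ of one. We also show that $0\le\omega(x)\le2$ for all $L$ when $r\ge1/4$, so the reduction in bias costs only a constant factor in variance.

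**Theorem 4.** Under Assumption 3 with $r\ge1/4$, for every $L$, $n$, $p$, $q$ and $G$,

$$
\mathbb E\{\hat\mu_{\rm Ch}-\mu(z,q)\}^2\le\frac{11(1+2h)^2}{n^2}\sum_{i=1}^n\mathbb E\Big[\Big(D_i+\frac1\pi\Big)e^{4vD_i}\Big]+\frac{4\kappa^{2L}}n\sum_{i=1}^ne^{4vd_i}.
$$

### 3.3 Risk bounds and confidence intervals

Under Assumption 4, $(D_i+1/\pi)e^{4vD_i/r^4}\le(1+\lambda)\,d\,e^{tD_i/d}$. Combining this with Assumption 5 and Markov's inequality gives the following.

**Corollary 2.** Under Assumptions 4 and 5, the bounds in Theorems 3 and 4 are at most

$$
\mathcal B_{\rm CR}=352\cdot2^J\Big(1+\frac{2J\lambda^4}{r^4}\Big)(1+\lambda)K\frac dn,\qquad \mathcal B_{\rm Ch}=11(1+2\lambda^2)^2(1+\lambda)K\frac dn+4K\kappa^{2L},
$$

respectively. In each case the interval $\hat\mu\pm(\mathcal B/\delta)^{1/2}$ has coverage at least $1-\delta$ for every $n$.

### 3.4 Exposure mappings

Some exposure conditions, such as having exactly two treated neighbors, define means that are not of the form $\mu(z,q)$. We treat these in the standard noise model with $L=2$ and unknown rates $\alpha\le d/n$ and $\beta\le1-r$.

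An exposure condition $c$ specifies an own treatment $z$ and, for each $i$ and each possible neighbor set $N$, a known set $\Omega_i(N)\subseteq\{0,1\}^N$ of assignments. Assuming that each $\Omega_i(N_i)$ is nonempty, let

$$
\bar y(c)=\frac1n\sum_{i=1}^n\mathbb E\{y_i(z,Z_{-i})\mid Z_{N_i}\in\Omega_i(N_i)\}.
$$

When the exposure mapping is correctly specified, this is the estimand of Aronow and Samii (2017).

**Theorem 5 (Bounded degrees).** Suppose that $G$ has maximum degree at most $d$. For every exposure condition $c$, the estimator (D.1) of $\bar y(c)$ has mean squared error at most $C/n$, where $C$ depends only on $d$, $p$ and $r$.

For growing degrees, Assumption 4 excludes $q=1$, and hence the levels $c_{01}$ and $c_{11}$. A simpler estimator handles these. Let $C_i=R_i^1\cap R_i^2$ and $d_*=r^2d/(2\lambda)$. For an integer $\ell\ge1$, put

$$
\hat y^+=\frac1n\sum_{i:\,|C_i|\ge d_*}I_iY_i\,\frac{1\{\sum_{j\in C_i}Z_j\ge\ell\}}{\mathbb P\{\mathrm{Bin}(|C_i|,p)\ge\ell\}} .
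$$

**Theorem 6 (Growing degrees).** Suppose that all degrees lie in $[d/\lambda,d]$, that $\lambda^{-1}\le pd\le\lambda$, and that $d_*\ge\ell$. Suppose that $y_i(z,\cdot)$ takes a single value $y_i^+$ whenever at least $\ell$ neighbors of $i$ are treated. Then, with $C$ depending only on $r,\lambda,\ell$,

$$
\mathbb E\Big(\hat y^+-\frac1n\sum_iy_i^+\Big)^2\le C\Big(\frac dn+e^{-r^2d/(8\lambda)}\Big).
$$

On such graphs, Theorems 3 and 6 estimate all four levels of the four-level model consistently from two replicates when $d\to\infty$ and $d=o(n)$. The rate is $d/n$ once $d\ge8\lambda r^{-2}\log n$. Taking $\ell>1$ covers the absolute-threshold model whose analysis Li, Sussman and Kolaczyk proposed as future work.

## 4 Numerical illustration: the value of one more measurement

The bias bound under Assumption 3 is governed by the largest possible error in the mean weight of a true edge. This error is $\eta$ for the Chebyshev weights, and $(1-r)^L$ if one simply uses the union of the measurements. The table evaluates the two formulas; it is not a simulation.

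| Largest miss rate | Weights | $L=1$ | $L=2$ | $L=3$ | $L=4$ |
|---|---|---|---|---|---|
| 0.15 | Union | 0.15 | 0.023 | 0.0034 | 0.00051 |
| 0.15 | Chebyshev | 0.081 | 0.0033 | 0.00013 | 0.0000054 |
| 0.50 | Union | 0.50 | 0.25 | 0.13 | 0.063 |
| 0.50 | Chebyshev | 0.33 | 0.059 | 0.010 | 0.0017 |

For example, with $r=1/2$ and $L=2$, a pair reported once has weight $24/17$ and a pair reported twice has weight $16/17$. By this criterion, two measurements weighted in this way do slightly better than the union of four.

## 5 Discussion

The number of measurements that an experiment needs is determined by how true edges are missed. Sparse false edges require no model, since randomization removes their contribution to the bias. If the miss mechanism is common to all edges of a given type, two measurements are necessary and sufficient for the noise-free rate, and one nomination survey can provide both. If miss rates vary freely, no fixed number gives consistency, but each further measurement multiplies the unavoidable error by $\kappa$.

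Several questions remain. We have not determined $\mathcal R_L^{\rm edge}$ for $r<1/4$, where our bound on the weights fails. Our upper bounds concern Bernoulli designs, require a known lower bound $r$, and need exponential moments of the degrees. Finally, the intervals of Corollary 2 have conservative constants. Sharper intervals would have to deal with the ratio $\hat a_k$, which is unstable when spillovers are weak.

## Appendix A: Preliminary lemmas

**Lemma 1.** If $\bar G$ has independent edges and all expected degrees are at most $3d$, then $\mathbb E\exp(tD_i/d)\le\exp(t+6e^t)$ for every $t>0$.

*Proof.* Let $A=\exp\{3d(e^t-1)\}$. Independence gives $\mathbb Ee^{t|\bar N_i|}\le A$ and, for $j\ne i$,

$$
\mathbb E\big[1\{j\in\bar N_i\}e^{t|\bar N_j|}\big]\le\mathbb P(j\in\bar N_i)\,e^tA .
$$

Bounding the maximum by the sum, $\mathbb Ee^{t(D_i-1)}\le(1+3de^t)A\le\exp(6de^t)$. Now apply Jensen's inequality to $x\mapsto x^{1/d}$. ∎

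**Lemma 2.** Let $w_i$ be a function of $R$ and $(Z_j:j\in\bar N_i)$. Let $\gamma_i$ be a function of $R$ such that $\mathbb E(w_i^2\mid R,Z_j=x)\le\gamma_i^2$ for all $j\in V$ and $x\in\{0,1\}$. Put $W=n^{-1}\sum_iI_iY_iw_i$.

(a) We have $\operatorname{Var}(W\mid R)\le10\,n^{-2}\sum_i(D_i+1/\pi)\gamma_i^2$.

(b) Suppose that Assumption 1 holds and that $X_i=\mathbb E\{y_i(z,Z_{-i})w_i\mid R\}$ depends on $R$ only through the sets $R_i^l\cap N_i$. Then $\operatorname{Var}W\le11\,n^{-2}\sum_i\mathbb E[(D_i+1/\pi)\gamma_i^2]$.

*Proof.* We begin with a general inequality. Attach independent variables to the vertices of a fixed graph $\Gamma$, and let $f_i$ depend only on those in the closed neighborhood of $i$. With $D_i(\Gamma)$ defined as in Section 2.1,

$$
\operatorname{Var}\sum_if_i\le\sum_iD_i(\Gamma)\operatorname{Var}f_i. \tag{A.1}
$$

To see this, use the orthogonal decomposition $f_i=\sum_Sf_{i,S}$ of Efron and Stein (1981), in which $S$ ranges over subsets of the closed neighborhood of $i$. Suppose a nonempty $S$ lies in $n_S$ closed neighborhoods. Each of their centers lies in the closed neighborhood of any given $j\in S$, so $n_S\le D_i(\Gamma)$ for each such center $i$. By Cauchy–Schwarz,

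$$
\mathbb E\Big(\sum_if_{i,S}\Big)^2\le\sum_iD_i(\Gamma)\,\mathbb Ef_{i,S}^2 .
$$

Summing over nonempty $S$ proves (A.1).

For (a), condition on $R$ and put $g_i=y_i(z,Z_{-i})w_i$. Then $nW=\sum_ig_i+\sum_i(I_i-1)g_i$. By (A.1), the first sum has variance at most $\sum_iD_i\gamma_i^2$.

For the second sum, let $\phi_S=\prod_{j\in S}(Z_j-p)/\sqrt{p(1-p)}$ and expand $g_i=\sum_{S\not\ni i}\hat g_i(S)\phi_S$ in this orthonormal basis. We have $I_i-1=\pm\{(1-\pi)/\pi\}^{1/2}\phi_{\{i\}}$. The coefficient of $\phi_{S'}$ in the second sum therefore has at most $|S'|$ terms, one for each $i\in S'$. Cauchy–Schwarz gives

$$
\mathbb E\Big\{\sum_i(I_i-1)g_i\Big\}^2\le\frac{1-\pi}\pi\sum_i\sum_S(1+|S|)\,\hat g_i(S)^2 .
$$

Moreover $\sum_S\hat g_i(S)^2\le\gamma_i^2$, and

$$
\sum_S|S|\,\hat g_i(S)^2=p(1-p)\sum_{j\in\bar N_i}\mathbb E\big(g_i|_{Z_j=1}-g_i|_{Z_j=0}\big)^2\le4p(1-p)D_i\gamma_i^2 .
$$

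Since $p(1-p)(1-\pi)/\pi\le1$, the second sum has variance at most $\sum_i(1/\pi+4D_i)\gamma_i^2$. Adding the two bounds and doubling proves (a).

For (b), note that $\mathbb E(W\mid R)=n^{-1}\sum_iX_i$ and $X_i^2\le\gamma_i^2$. Apply (A.1) on $G$ to the variables $U_j$, use $D_i(G)\le D_i$, and add the expectation of (a). ∎

**Lemma 3.** Let $0<b_0\le b\le1$ and $a>0$. Let $X=a\theta+e_1$, $X'=b\theta+e_2$ and $W=ab\theta+e_3$. Let $\hat b$ be the point of $[b_0,1]$ nearest to $W/X$, with $\hat b=1$ if $X=0$. Then

$$
a|\theta|\,|\hat b-b|\le2|e_1|+|e_3| .
$$

If also $a\ge b_0$, then $|X'/\hat b-\theta|\le b_0^{-2}(2|e_1|+|e_2|+|e_3|)$.

*Proof.* Projection onto an interval containing $b$ does not increase the distance to $b$. Hence $|\hat b-b|\,|X|\le|W-bX|\le|e_1|+|e_3|$. The first claim follows from $a|\theta|\le|X|+|e_1|$ and $|\hat b-b|\le1$. The second follows from $X'/\hat b-\theta=\{e_2+(b-\hat b)\theta\}/\hat b$. ∎

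## Appendix B: Proofs of the upper bounds

### B.1 Proof of Theorem 3

Fix a profile $k$, and let $B$ be one of $R^1$, $R^2$ and $R^1\cap R^2$. Let $w_i$ be the inner sum in $M_k(B)$. Since $\mathbb E\{y_i(z,Z_{-i})\xi_S\}=0$ unless $S\subseteq N_i$, the quantity $X_i$ of Lemma 2 is the sum of these expectations over the sets $S\subseteq B_i\cap N_i$ of profile $k$. This proves (3.1) and verifies the hypothesis of Lemma 2(b).

Let $\sigma_{i,k}^2$ be $v^{|k|}$ times the number of subsets of $\bar N_i$ with profile $k$. By orthogonality, a sum of $\xi_S$ over any collection of such subsets has $L^2$ norm at most $\sigma_{i,k}$, given $R$.

Now fix the value of $Z_j$, where $(i,j)$ has type $u$, and split $w_i$ according to whether $j\in S$. Its conditional norm is at most $\sigma_{i,k}+h\sigma_{i,k-1_u}$. Here $1_u$ is the $u$th unit vector, and the second term is zero if $k_u=0$. We may therefore take

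$$
\gamma_{i,k}^2=2\sigma_{i,k}^2+2h^2\sum_{u=1}^J\sigma_{i,k-1_u}^2 .
$$

By Lemma 2(b), each of the three statistics in (3.1) has variance at most

$$
\epsilon_k^2=\frac{11}{n^2}\sum_i\mathbb E\big[(D_i+1/\pi)\gamma_{i,k}^2\big].
$$

Lemma 3 with $b_0=r^{|k|}$ shows that $M_k(R^2)/\hat a_k-\theta_k$ has $L^2$ norm at most $4r^{-2|k|}\epsilon_k$. Put $x=2/r^4$. Minkowski's inequality, Cauchy–Schwarz and $\sum_k2^{-|k|}=2^J$ give

$$
\mathbb E\{\hat\mu_{\rm CR}-\mu(z,q)\}^2\le16\cdot2^J\sum_kx^{|k|}\epsilon_k^2 .
$$

Finally, $\sum_kx^{|k|}\sigma_{i,k}^2=(1+xv)^{|\bar N_i|}$. Hence $\sum_kx^{|k|}\gamma_{i,k}^2\le2(1+Jxh^2)e^{xvD_i}$, and the theorem follows. ∎

### B.2 Proof of Theorem 4

*Weights.* Write $(1+r)/(1-r)=\cosh\vartheta$ with $\vartheta>0$. Then $e^{-\vartheta}=\kappa$, $\sinh\vartheta=2\sqrt r/(1-r)$ and $\eta=1/\cosh L\vartheta$. In particular,

$$
\kappa^L\le\eta\le\min(1,2\kappa^L). \tag{B.1}
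$$

The $L$ roots of $F$ lie in $(r,1)$. Write them as $1/(1+\tau_l)$ with $\tau_l>0$, so that

$$
F(s)=\prod_{l=1}^L\{(1-s)-\tau_ls\}.
$$

Comparing with (3.2), $|1-\omega(x)|$ is the $x$th elementary symmetric polynomial of the $\tau_l$ divided by $\binom Lx$. By Maclaurin's inequality this is at most $\bar\tau^x$, where $\bar\tau$ is the mean of the $\tau_l$. Also

$$
L(1+\bar\tau)=-F'(0)=\frac2{1-r}\cdot\frac{L\tanh L\vartheta}{\sinh\vartheta}\le\frac L{\sqrt r}.
$$

For $r\ge1/4$ this gives $\bar\tau\le1$, and hence $0\le\omega(x)\le2$.

*Variance.* Take $w_i=\prod_{j\in\bar N_i}\{1+\omega(L_{ij})\xi_j\}$. Given $R$, the factors are independent, with mean one and second moment at most $1+4v$. Each is at most $1+2h$ in absolute value. We may thus take $\gamma_i^2=(1+2h)^2e^{4vD_i}$. Factors with $j\notin N_i$ integrate to one in $X_i$, so Lemma 2(b) applies and gives the first term of the bound.

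*Bias.* By (3.2) and independence across edges,

$$
\mathbb EX_i=\sum_{S\subseteq N_i}\mathbb E\{y_i(z,Z_{-i})\xi_S\}\,A_S,\qquad A_S=\prod_{j\in S}\{1-F(s_{ij})\}.
$$

We have $|A_S-1|\le(1+\eta)^{|S|}-1\le\eta2^{|S|}$. By Cauchy–Schwarz and orthogonality, the squared difference between $\mathbb EX_i$ and the $i$th summand of (1.1) is at most

$$
\sum_{S\subseteq N_i}(A_S-1)^2v^{|S|}\le\eta^2(1+4v)^{d_i}\le4\kappa^{2L}e^{4vd_i}.
$$

Averaging over $i$ gives the second term. ∎

## Appendix C: Proofs of the minimax theorems

### C.1 Two priors

The polynomial $F$ takes the values $(-1)^l\eta$ at points $r=s_0<\dots<s_L=1$. Let $\chi_l=\prod_{k\ne l}s_k/(s_k-s_l)$. By Lagrange interpolation, $\sum_l\chi_lf(s_l)=f(0)$ for every polynomial $f$ of degree at most $L$. The sign of $\chi_l$ is $(-1)^l$. Taking $f=1$ and $f=F$ gives $\sum_l\chi_l=1$ and $\sum_l|\chi_l|=1/\eta$.

Let $\nu_1$ and $\nu_0$ be the positive and negative parts of the signed measure $\sum_l\chi_l\delta_{s_l}$, each divided by the mass of the positive part. Their masses are $\rho_1=1$ and $\rho_0=1-g$, where, by (B.1),

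$$
g=\frac{2\eta}{1+\eta}\ge\kappa^L .
$$

The two measures give the same integral to every polynomial of degree at most $L$ that vanishes at zero. For $L=1$, we have $\nu_1=\delta_r$ and $\nu_0=r\delta_1$.

Fix $\varepsilon\le\min(d/n,1/2)$. Choose disjoint sets of $m=\lfloor n/2\rfloor$ *receivers* and $m$ *senders*, and draw a configuration as follows.

1. Draw $H$ uniformly from $\{0,1\}$ and, independently, $\Delta$ uniformly from $[0,1]$.
2. Make each receiver–sender pair an edge independently with probability $\varepsilon\rho_H$. Draw its detection probability independently from $\nu_H/\rho_H$. There are no other edges, and no false edges.
3. For each receiver, draw $B_i\sim\mathrm{Bernoulli}(\Delta)$ independently. Let $y_i$ equal $B_i$ if no neighbor of $i$ is treated, and zero otherwise. All other outcomes are zero.

These configurations satisfy Assumption 3 and the four-level model. For $L=1$ they follow the standard noise model with $\beta\in\{0,1-r\}$.

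A pair has a specified pattern of reports, with $x\ge1$ detections, with probability $\varepsilon\int s^x(1-s)^{L-x}d\nu_H$. This does not depend on $H$. Hence $(R,Z)$ is independent of $(H,\Delta)$, even if the design depends on $R$.

Let $\varepsilon\rho_*$ be the probability that a pair is reported at least once. Given $H$ and $R$, the unreported pairs are independently non-edges with probability $(1-\varepsilon\rho_H)/(1-\varepsilon\rho_*)$. Let $Q$ be the number of treated senders, and put

$$
x_H=\Big(\frac{1-\varepsilon\rho_H}{1-\varepsilon\rho_*}\Big)^Q,\qquad\text{so that}\qquad(1-\varepsilon)^Q\le x_1\le x_0\le1 .
$$

Given $(R,Z,H,\Delta)$, the outcomes are independent. A receiver with a treated reported neighbor has outcome zero. Every other receiver has a Bernoulli$(\Delta x_H)$ outcome. Thus, given $(R,Z)$, the law of the outcomes depends on $(H,\Delta)$ only through $\Delta x_H$.

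**Lemma 4.** Let $\psi$ be a function of the configuration with $\mathbb E(\psi\mid H,\Delta)=\Delta\psi_H$ and $\operatorname{Var}(\psi\mid H,\Delta)\le1/n$. Put $\varphi_H=\psi_H/x_H$. Suppose there are $c_1>0$ and an event $\mathcal E$, determined by $(R,Z)$ and of probability at least $1/2$, on which

$$
x_1\ge c_1\qquad\text{and}\qquad|\varphi_1-\varphi_0|\ge c_1g .
$$

If $K\ge32K_0/c_1$ and $ng^2\ge2048/c_1^5$, then every estimator $\hat\psi$ has mean squared error at least $c_1^5g^2/1024$ at some configuration that is in the support of the prior and satisfies Assumption 5.

*Proof.* Condition on $(R,Z)$ in $\mathcal E$. Under either value of $H$, the variable $u=\Delta x_H$ has density at least one on $[c_1/2,c_1]$. Given $u$, the data have the same law under both values of $H$, while $\Delta\psi_H=u\varphi_H$. For $u$ in this interval, $u\varphi_0$ and $u\varphi_1$ differ by at least $c_1^2g/2$, so any estimate misses one of them by at least $c_1^2g/4$. Integrating over $H$, $u$ and $\mathcal E$,

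$$
\mathbb P\big(|\hat\psi-\Delta\psi_H|\ge c_1^2g/4\big)\ge\frac12\cdot\frac{c_1}2\cdot\frac12=\frac{c_1}8 .
$$

By Chebyshev's inequality, $|\psi-\Delta\psi_H|\ge c_1^2g/8$ has probability at most $c_1/32$. By Lemma 1, applied given $H$, and Markov's inequality, Assumption 5 fails with prior probability at most $K_0/K\le c_1/32$. So with probability at least $c_1/16$, Assumption 5 holds and $|\hat\psi-\psi|\ge c_1^2g/8$. The claim follows. ∎

### C.2 Proof of Theorem 1

The upper bounds follow from Corollary 2, and from the estimator zero for $\mathcal R_1^{\rm com}$. We prove the lower bounds.

*The term $d/n$.* Let $G$ be known and measured exactly. Let it consist of $\lfloor n/(2d)\rfloor\ge n/(4d)$ disjoint copies of the complete bipartite graph with $d$ vertices on each side, together with isolated vertices. Assumption 5 holds because $e^{2t}\le K_0$.

For each copy, draw two independent random signs. All vertices on its first side have the first sign as their outcome if no vertex on its second side is treated, and the second sign otherwise. All other outcomes are zero.

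Put $w=(1-p)^d$ and $u=(1-q)^d$. In $\mu(z,q)$, the two signs of a copy have coefficients $ud/n$ and $(1-u)d/n$. The data reveal exactly one of them, the first with probability $w$. The Bayes risk is therefore

$$
\Big\lfloor\frac n{2d}\Big\rfloor\frac{d^2}{n^2}\{w(1-u)^2+(1-w)u^2\}\ge\frac d{8n}\min(w,1-w).
$$

Assumption 4 gives $e^{-2\lambda}\le w\le e^{-1/\lambda}$, so this is at least a constant times $d/n$.

*The term $\kappa^{2L}$.* Use the prior of Section C.1 with $\varepsilon=d/n\le1/(96\lambda^3)$. Here

$$
\psi=\mu(z,q)=\frac1n\sum_{i\text{ receiver}}B_i(1-q)^{d_i},\qquad\psi_H=\frac mn(1-q\varepsilon\rho_H)^m .
$$

Given $(H,\Delta)$, the summands are independent and lie in $[0,1]$, so the variance condition of Lemma 4 holds.

Let $\mathcal E=\{|Q-mp|\le m|q-p|/4\}$. Since $m\ge n/3$, Chebyshev's inequality gives

$$
\mathbb P(\mathcal E^c)\le\frac{16p}{m(q-p)^2}\le\frac{48\lambda^3d}n\le\frac12 .
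$$

On $\mathcal E$, Assumption 4 yields $\varepsilon Q\le\lambda$, $\varepsilon mq\le\lambda/2$ and $\varepsilon|Q-mq|\ge1/(4\lambda)$. Consequently $x_1\ge e^{-2\lambda}$ and $\varphi_H\ge\psi_H\ge e^{-\lambda}/3$.

For $y\in[0,1]$, put

$$
A(y)=\log\frac{1-y\varepsilon\rho_0}{1-y\varepsilon}=\int_{y\varepsilon\rho_0}^{y\varepsilon}\frac{dx}{1-x}\in\big[y\varepsilon g,\ y\varepsilon g(1+2\varepsilon)\big].
$$

Then $\log(\varphi_1/\varphi_0)=QA(1)-mA(q)$. On $\mathcal E$, it follows that

$$
\Big|\log\frac{\varphi_1}{\varphi_0}\Big|\ge\varepsilon g|Q-mq|-2\varepsilon g(\varepsilon Q+\varepsilon mq)\ge\frac g{4\lambda}-3\lambda\varepsilon g\ge\frac g{8\lambda}.
$$

By the mean value theorem, $|\varphi_1-\varphi_0|\ge e^{-\lambda}g/(24\lambda)$. So the event $\mathcal E$ satisfies the conditions of Lemma 4 with $c_1=e^{-2\lambda}/(24\lambda)$. We set $K_1=32K_0/c_1$.

If $ng^2\ge2048/c_1^5$, Lemma 4 shows that the risk is at least a constant times $g^2$. Otherwise $g^2$ is at most a constant times $d/n$, and the first lower bound gives the same conclusion. Since $g\ge\kappa^L$, this proves the lower bound in (ii). For $L=1$, the prior satisfies Assumptions 1 and 2 and $g=1-r$, which completes (i). ∎

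### C.3 Proof of Theorem 2

Use the prior with $L=1$, $d=1$ and $\varepsilon=1/n$. Take

$$
\psi=\mu(0,0)-\mu(1,1)=\frac1n\sum_{i\text{ receiver}}B_i1\{d_i>0\},\qquad\psi_H=\frac mn\Big\{1-\Big(1-\frac{\rho_H}n\Big)^m\Big\}.
$$

The variance condition holds as before. For every assignment, $x_1\ge(1-1/n)^m\ge1/2$. Since $x_1\le x_0\le1$ and $\psi_1\ge\psi_0\ge0$,

$$
\varphi_1-\varphi_0\ge\psi_1-\psi_0\ge\frac{m^2}{n^2}\,g\Big(1-\frac1n\Big)^{m-1}\ge\frac g{18}.
$$

Apply Lemma 4 with $c_1=1/18$, $g=1-r$ and $\mathcal E$ the sure event. ∎

## Appendix D: Proofs for exposure mappings

In this appendix $s=1-\beta$ and $C_i=R_i^1\cap R_i^2$. The graph $\bar G$ has independent edges and expected degrees at most $d+2n\alpha\le3d$, so Lemma 1 applies.

### D.1 Proof of Theorem 5

Constants may depend on $d$, $p$ and $r$. For $|N|\le d$, let

$$
w_i(N)=\frac{1\{Z_N\in\Omega_i(N)\}}{\mathbb P\{Z_N\in\Omega_i(N)\}},
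$$

with $w_i(N)=1$ if $\Omega_i(N)$ is empty. These weights are bounded and have mean one, and $w_i(\emptyset)=1$. Put $u_i(S)=\sum_{N\subseteq S}(-1)^{|S\setminus N|}w_i(N)$. Möbius inversion gives $w_i(N_i)=\sum_{S\subseteq N_i}u_i(S)$. Hence

$$
\bar y(c)=\sum_{k=0}^d\theta_k',\qquad\theta_k'=\frac1n\sum_i\sum_{S\subseteq N_i,\,|S|=k}\mathbb E\{y_i(z,Z_{-i})u_i(S)\}.
$$

For nonempty $S$, the variable $u_i(S)$ has mean zero. It is therefore the sum over $j\in S$ of the martingale differences

$$
u_i(S,j)=\mathbb E\{u_i(S)\mid Z_1,\dots,Z_j\}-\mathbb E\{u_i(S)\mid Z_1,\dots,Z_{j-1}\}.
$$

Each $u_i(S,j)$ is a bounded function of $Z_S$ whose average over $Z_j$ alone is zero. For $1\le k\le d$, define

$$
W_k=\frac1n\sum_iI_iY_i\sum_{\substack{S\subseteq C_i\\|S|=k}}u_i(S),\qquad W_k'=\frac1n\sum_iI_iY_i\sum_{j\in R_i^1}\ \sum_{\substack{S\ni j,\ |S|=k\\S\setminus\{j\}\subseteq C_i}}u_i(S,j).
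$$

Let $\hat s_k$ be the point of $[r,1]$ nearest to $W_k/W_k'$, with $\hat s_k=1$ if $W_k'=0$. The estimator is

$$
\frac1n\sum_iI_iY_i+\sum_{k=1}^d\frac{W_k}{\hat s_k^{2k}}. \tag{D.1}
$$

First replace $C_i$ by $C_i\cap N_i$ in $W_k$ and $W_k'$. The $i$th summand changes only if $C_i\not\subseteq N_i$, and then by at most $C(1+|R_i^1|)^d$. A union bound over the false member of $C_i$ gives

$$
\mathbb E\big[(1+|R_i^1|)^{2d}1\{C_i\not\subseteq N_i\}\big]\le n\alpha^2\,\mathbb E\{2+d+\mathrm{Bin}(n,\alpha)\}^{2d}\le C/n .
$$

By Jensen's inequality, the replacement changes each statistic by $O(1/n)$ in mean square.

After the replacement, the terms of $W_k'$ with $j\notin N_i$ have mean zero given $R$, because $y_i$ does not depend on $Z_j$. The two modified statistics therefore have means $s^{2k}\theta_k'$ and $s^{2k-1}\theta_k'$. Their weights are bounded by $CD_i$, so Lemmas 1 and 2(b) show that their variances are $O(1/n)$. The first term of (D.1) is unbiased for $\theta_0'$ and has variance $O(1/n)$ by the same lemmas.

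Thus $e_1=W_k'-s^{2k-1}\theta_k'$ and $e_3=W_k-s^{2k}\theta_k'$ have second moments $O(1/n)$. Lemma 3 with $a=s^{2k-1}$ and $b=s$ gives $|\theta_k'|\,|\hat s_k-s|\le r^{1-2k}(2|e_1|+|e_3|)$. Finally,

$$
\Big|\frac{W_k}{\hat s_k^{2k}}-\theta_k'\Big|\le r^{-2k}\big(|e_3|+2k|\theta_k'|\,|\hat s_k-s|\big)\le C(|e_1|+|e_3|).
$$

Summing over $k$ proves the theorem. ∎

### D.2 Proof of Theorem 6

Let $w_i$ be the factor multiplying $I_iY_i$ in $\hat y^+$, with $w_i=0$ if $|C_i|<d_*$. For $k=\lceil d_*\rceil$ we have $r^2/(2\lambda^2)\le kp\le\lambda$ and

$$
\mathbb P\{\mathrm{Bin}(k,p)\ge\ell\}\ge(kp/\ell)^\ell e^{-2kp}.
$$

The left side increases with $k$, so $w_i\le C$. Lemmas 1 and 2(a) then give $\mathbb E\operatorname{Var}(\hat y^+\mid R)\le Cd/n$.

Let $f_i=|C_i\setminus N_i|$. If $|C_i|\ge d_*$, then $\mathbb E(w_i\mid R)=1$, and $\{y_i(z,Z_{-i})-y_i^+\}w_i$ vanishes unless a member of $C_i\setminus N_i$ is treated. Given $R$, the bias of the $i$th summand is therefore at most

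$$
1\{|C_i|<d_*\}+C\min(1,pf_i)
$$

in absolute value. The count $|C_i\cap N_i|$ is binomial with mean at least $2d_*$. Chernoff's bound gives $\mathbb P(|C_i|<d_*)\le e^{-r^2d/(8\lambda)}$. Also,

$$
\mathbb E\min(1,pf_i)^2\le p\,\mathbb Ef_i\le pn\alpha^2\le\lambda d/n .
$$

Jensen's inequality bounds the expected squared conditional bias of $\hat y^+$ by the average over $i$ of the corresponding quantities. Adding the expected conditional variance completes the proof. ∎
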